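\documentclass[a4paper,UKenglish,autoref]{lipics-v2019}

\title{How far does Jain's theorem extend beyond skew-supermodular functions?}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{How far does Jain's theorem extend?}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{iterative rounding, skew-supermodular function, semi-uncrossable set family, approximation algorithm}
\nolinenumbers

\newcommand{\sem}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\empt}{\emptyset}
\def\de{\delta}
\def\AA{{\cal A}}
\def\BB{{\cal B}}
\def\FF{{\cal F}}
\def\LL{{\cal L}}
\def\TT{{\cal T}}
\def\sfec{{\sc Set Function Edge Cover}}

\begin{document}
\maketitle

\begin{abstract}
Jain's theorem gives approximation ratio $2$ for covering a skew-supermodular set function by a
min-cost edge set. Nutov obtained the same ratio for semi-uncrossable set families, whose indicator
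functions need not be skew-supermodular, and asked whether Jain's theorem also holds for a larger class.
We show that it does, and we show where the extension stops.

We obtain ratio $2$ for two larger classes. One consists of the maxima of a proper function and
the indicator of a monotone family. It includes {\sc Steiner Network} with a lower bound on the size
of every connected component. Next, suppose that for every multigraph the sets of maximum positive
deficiency of $f$ form a semi-uncrossable family, and let $k=\max f$. Then the primal-dual augmentation
method gives ratio $2(1+1/2+\cdots+1/k)$. We prove that Jain's theorem always holds for $f-1$,
which gives ratio $4-2/k$. In contrast, the direct integer-valued analogue of semi-uncrossability
has integrality gap $\Omega(\sqrt n)$ and is as hard to approximate as {\sc Min-Rep}.
\end{abstract}

\section{Introduction} \label{s:intro}

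Graphs in this paper are undirected and may have parallel edges. For an edge set $J$ on $V$, we write
$\de_J(S)$ for the edges of $J$ with exactly one end in $S$, and $d_J(S)=|\de_J(S)|$.
For an edge vector $x$, its total value on the edges leaving $S$ is denoted $x(\de(S))$.
We study the following problem.

\begin{center}
\fbox{\begin{minipage}{0.98\textwidth} \noindent
\underline{\sfec} \\
{\em Input:} \ \ A graph $G=(V,E)$, costs $c_e \ge 0$, and $f:2^V \to \mathbb{Z}_{\ge 0}$ with $f(\empt)=f(V)=0$. \\
{\em Output:} A min-cost $J \subs E$ that {\bf covers} $f$, that is, $d_J(S) \ge f(S)$ for all $S \subs V$.
\end{minipage}} \end{center}

We assume that $E$ covers $f$. Let $n=|V|$, let $k=\max f \ge 1$, and let $\tau$ be the value of the {\bf cut LP}
\[
\min\{c \cdot x \ :\ x(\de(S)) \ge f(S) \ \ \forall S \subs V,\ \ 0 \le x \le 1\} \ .
\]
The {\bf deficiency} of $S$ with respect to a multigraph $I$ on $V$ is $f(S)-d_I(S)$.
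Let $\FF(f,I)$ be the family of sets of maximum deficiency if this maximum is positive,
and the empty family otherwise. We use the oracles of \cite{J} and \cite{WGMV}:
\begin{description}
\item[(O1)] Given rational weights $x \ge 0$ on node pairs, find a set maximizing $f(S)-x(\de(S))$.
\item[(O2)] Given $I$, list the inclusion-minimal members of $\FF(f,I)$.
\end{description}

Consider four inequalities on a pair of sets $A,B$, where $t \ge 0$ is an integer:
\begin{align}
f(A \cap B)+f(A \cup B)  & \ge f(A)+f(B)    \label{e:1} \\
f(A \sem B)+f(B \sem A)  & \ge f(A)+f(B)    \label{e:2} \\
f(A \cap B)+f(A \sem B)  & \ge f(A)+2f(B)-t \label{e:3} \\
f(A \cap B)+f(B \sem A)  & \ge 2f(A)+f(B)-t \label{e:4}
\end{align}
We recall some standard terms.
\begin{itemize}
\item A function $f$ is {\bf skew-supermodular} if (\ref{e:1}) or (\ref{e:2}) holds whenever $f(A),f(B)>0$.
\item A function $g$ is {\bf proper} if $g(\empt)=0$, $g(S)=g(V \sem S)$ for all $S$, and
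$g(A \cup B) \le \max\{g(A),g(B)\}$ for disjoint $A,B$. Proper functions are skew-supermodular \cite{GGPSTW}.
The {\sc Steiner Network} problem is the case $g(S)=\max\{r(u,v):u \in S, v \notin S\}$.
\item A family $\AA$ with $\empt,V \notin \AA$ is {\bf monotone} if it contains all non-empty subsets of its members.
Its indicator function is denoted $1_\AA$.
\item A family is {\bf semi-uncrossable} \cite{N} if for any two members $A,B$ it contains both
$A \sem B$ and $B \sem A$, or it contains $A \cap B$ together with one of $A \cup B$, $A \sem B$, $B \sem A$.
\end{itemize}

Williamson, Goemans, Mihail, and Vazirani \cite{WGMV} gave a primal-dual $2$-approximation for
skew-supermodular functions with $k=1$, that is, for uncrossable families.
Goemans et al.\ \cite{GGPSTW} applied it in phases, each phase covering $\FF(f,I)$ for the current solution $I$.
This gives ratio $2H_k$, where $H_k=1+1/2+\cdots+1/k$.
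Jain \cite{J} removed the factor $H_k$. He proved that for skew-supermodular $f$ every non-zero
basic solution of the cut LP has a coordinate of value at least $1/2$, and he rounded such coordinates iteratively.

For $k=1$ much more is now known. Nutov \cite{N} proved that the algorithm of \cite{WGMV}
covers any semi-uncrossable family at cost at most $2\tau$. Bansal, Cheriyan, Grout, and Ibrahimpur \cite{BCGI}
obtained a larger constant for a still larger class; see \cite{NK} for later improvements.
Nutov \cite{N} asked whether Jain's theorem can be extended as well.
The extensions of Jain's theorem that we know of concern {\em relative} requirements, where $f$ is truncated by the cut
function of $G$ \cite{DKK,KNS}. For the families of \cite{BCGI}, the $1/2$ property fails \cite{SBC}.

There are several ways to lift semi-uncrossability from families to functions.

\begin{definition}
A set function $f$ is:
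\begin{itemize}
\item {\bf $t$-split} if one of (\ref{e:1})--(\ref{e:4}) holds whenever $f(A),f(B)>0$;
\item {\bf hereditarily semi-uncrossable} if $\FF(f,I)$ is semi-uncrossable for every multigraph $I$ on $V$;
\item {\bf semi-skew-supermodular} if whenever $f(A),f(B)>0$, at least one of the four {\em left-hand sides} of
(\ref{e:1})--(\ref{e:4}) is at least $f(A)+f(B)$.
\end{itemize}
\end{definition}

The indicator of a family is $1$-split, hereditarily semi-uncrossable, or semi-skew-supermodular exactly when the
family is semi-uncrossable. Every skew-supermodular function is $0$-split, and every $1$-split function
is hereditarily semi-uncrossable (Lemma~\ref{l:res}).
The hereditary condition is what one needs in order to run the algorithm of \cite{N}
in all phases of \cite{GGPSTW}, on every input graph. This gives ratio $2H_k$.
Our first result says that such a function is always within one unit of the reach of iterative rounding.

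\begin{theorem} \label{t:her}
Let $f$ be hereditarily semi-uncrossable and given by (O1) and (O2). In polynomial time one can compute
a cover of $f-1$ of cost at most $(2-2/k)\tau$, and a cover of $f$ of cost at most $(4-2/k)\tau$.
\end{theorem}

We do not know whether the ratio is $2$ for this whole class. We prove that it is $2$ for two subclasses.

\begin{theorem} \label{t:two}
A cover of $f$ of cost at most $2\tau$ can be computed in polynomial time in each of the following cases.
\begin{enumerate}[(i)]
\item $f$ is $0$-split and given by (O1).
\item $f=\max\{g,1_\AA\}$, where $g$ is proper and given by a value oracle, and
$\AA$ is monotone and given by a membership oracle.
\end{enumerate}
\end{theorem}

For example, part (ii) gives ratio $2$ for {\sc Steiner Network} with the additional
requirement that every connected component has at least $\ell$ nodes.
For $k=1$ this is due to Nutov \cite{N}. For larger $k$, solving the two problems separately
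by the algorithms of \cite{J} and \cite{CDW} gives ratio $3.5$.
The algorithm for (ii) does not rely on the $1/2$ property alone. When no large coordinate is available,
it finds a set with exactly one unit of LP value on its boundary and rounds the whole interior of this set.

\medskip \noindent
{\bf Example 1.} {\em The functions in Theorem~\ref{t:two} need not be skew-supermodular.}
We add multiplicities to Example~2 of \cite{N}. Let $V$ be the disjoint union of $\{u,v\}$, $X$, and $Y$,
with $|X|,|Y| \ge 3$. Let $g(S)=\rho$ if $S$ separates $u$ from $v$, let $h(S)=\eta$ if $1 \le |S| \le 2$,
and let both be zero otherwise. Let $f=\max\{g,h\}$, $A=\{u,v\}$, and $B=X \cup \{u\}$.
Then $f(A)+f(B)=\eta+\rho$, while the left-hand sides of (\ref{e:1}) and (\ref{e:2}) equal $\max\{\eta,\rho\}$.
Case (i) applies if $\eta \ge 2\rho$ (see Section~\ref{s:app}), and case (ii) applies if $\eta=1$.

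\medskip

Semi-skew-supermodularity is the most direct analogue of the definition in \cite{N}.
Our last result shows that no comparable theorem holds for it.

\begin{theorem} \label{t:hard}
For semi-skew-supermodular $f$, the cut LP has integrality gap $\Omega(\sqrt n)$. For every $\epsilon>0$
the problem admits no ratio $2^{\log^{1-\epsilon} n}$, unless
$\mathrm{NP} \subs \mathrm{DTIME}(n^{\mathrm{polylog}(n)})$.
Both statements hold when $k$ is polynomial in $n$ and (O1) runs in polynomial time.
\end{theorem}

The results are summarized in Table~\ref{tbl}.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|c|l|} \hline
class of functions & ratio & reference \\ \hline
skew-supermodular & $2$ & \cite{J} \\ \hline
$0$-split & $2$ & Theorem~\ref{t:two}(i) \\ \hline
maximum of proper and $1_\AA$, $\AA$ monotone & $2$ & Theorem~\ref{t:two}(ii) \\ \hline
$1$-split; hereditarily semi-uncrossable & $4-2/k$ & Theorem~\ref{t:her} \\ \hline
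$2$-split & {\sc Set Cover} hard & Section~\ref{s:app} \\ \hline
semi-skew-supermodular & {\sc Min-Rep} hard & Theorem~\ref{t:hard} \\ \hline
\end{tabular}
\end{center}
\caption{Approximability of {\sfec}.} \label{tbl}
\end{table}

Section~\ref{s:app} relates the classes to each other and to specific problems.
Theorems \ref{t:her}, \ref{t:two}, and \ref{t:hard} are proved in
Sections \ref{s:her}, \ref{s:two}, and \ref{s:hard}, respectively.

\section{Applications} \label{s:app}

Throughout the paper, the {\bf corners} of a pair $A,B$ are
\[
P=A \cap B, \qquad Q=A \sem B, \qquad R=B \sem A, \qquad W=V \sem (A \cup B) \ .
\]
The sets $A,B$ {\bf cross} if all four corners are non-empty.
Fix an edge set. Let $\chi(S)$ be the incidence vector of its edges leaving $S$, and let $\chi(X,Y)$ be that of
its edges between $X$ and $Y$. Checking each type of edge gives
\begin{align}
\chi(P)+\chi(W) & = \chi(A)+\chi(B)-2\chi(Q,R) \ , &
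\chi(P)+\chi(Q) & = \chi(A)+2\chi(P,Q) \ , \label{e:id1} \\
\chi(Q)+\chi(R) & = \chi(A)+\chi(B)-2\chi(P,W) \ , &
\chi(P)+\chi(R) & = \chi(B)+2\chi(P,R) \ . \label{e:id2}
\end{align}
Also, $\chi(P,Q) \le \chi(B)$, $\chi(P,R) \le \chi(A)$, and $\chi(Z) \le \chi(A)+\chi(B)$ for every corner $Z$.

\begin{lemma} \label{l:res}
If $f$ is $t$-split then so is $f-d_I$, for every multigraph $I$.
Every $1$-split function is hereditarily semi-uncrossable.
\end{lemma}
\begin{proof}
By (\ref{e:id1}) and (\ref{e:id2}), $d_I$ satisfies the reverse of each of (\ref{e:1})--(\ref{e:4}) with $t=0$.
Sets of positive deficiency have positive $f$-value, so the first statement follows.

Let $t=1$, and let $A,B \in \FF(f,I)$ have deficiency $\Delta$. For $f-d_I$, the left-hand side
of each inequality is at most $2\Delta$, and the right-hand side is $2\Delta$ or $3\Delta-1 \ge 2\Delta$.
Hence in the inequality that holds, both sets on the left belong to $\FF(f,I)$.
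\end{proof}

Call $h \ge 0$ {\bf antitone} if $h(S') \ge h(S)$ whenever $\empt \ne S' \subs S \ne V$.
A family $\BB$ is {\bf disjointness compliable} \cite{N} if whenever a member of $\BB$ is
partitioned into two non-empty sets, one of them is in $\BB$.

\begin{lemma} \label{l:app}
\begin{enumerate}[(a)]
\item If $g$ is skew-supermodular, $h$ is antitone, and every positive value of $h$ is at least $2\max g$,
then $\max\{g,h\}$ is $0$-split.
\item If $g$ is proper and $\BB$ is semi-uncrossable and disjointness compliable,
then $\max\{g,1_\BB\}$ is $1$-split.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be the maximum in question and let $f(A),f(B)>0$. We may assume that $P,Q,R \ne \empt$,
since otherwise (\ref{e:1}) or (\ref{e:2}) is trivial.
An antitone function satisfies (\ref{e:2}) on such a pair.
So if $f(A)$ and $f(B)$ are attained by the same one of the two functions,
$f$ inherits an inequality from that function.
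Thus assume that $f(B)=g(B)$ and that $f(A)$ is attained by the other function.

In (a) we have $f(P)+f(Q) \ge 2h(A) \ge f(A)+2f(B)$.

In (b) we have $f(A)=1$. Call a corner $Z$ heavy if $g(Z) \ge g(B)$. Since $g$ is proper, one of $P,R$ is heavy and
one of $Q,W$ is heavy. If $P,W$ are heavy then (\ref{e:1}) holds. If $Q,R$ are heavy then (\ref{e:2}) holds.
If $P,Q$ are heavy then (\ref{e:3}) holds with $t=1$. If $R,W$ are heavy, then
$P \in \BB$ gives (\ref{e:1}) and $Q \in \BB$ gives (\ref{e:2}).
\end{proof}

Consider {\sc Steiner Network} with maximum requirement $\rho$, combined with one of the following conditions
on the solution.
\begin{itemize}
\item {\em Every connected component has total node weight at least $\ell$}, for given non-negative weights.
The non-empty sets of weight less than $\ell$ form a monotone family, so Theorem~\ref{t:two}(ii) gives ratio $2$.
\item {\em After the failure of any $\eta-1$ edges, every component has at least $\ell$ nodes}, where $\eta \ge 2\rho$.
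Here $h(S)=\eta$ for $1 \le |S|<\ell$, so Lemma~\ref{l:app}(a) and Theorem~\ref{t:two}(i) give ratio $2$.
\end{itemize}
The LPs can be separated by two known results. Gabow, Goemans, and Williamson \cite{GGW} separate the cut
constraints of a proper function using a Gomory--Hu tree. Goemans and Soto \cite{GS} minimize a cut function over
a monotone family, given a membership oracle.

The parameter $t=1$ in Table~\ref{tbl} cannot be increased. The indicator of a family that is
closed under intersection is $2$-split, and such families encode {\sc Set Cover}.
Indeed, take a star with unit costs whose leaves are the given sets. Let the family consist of the sets $V \sem X$,
where $X$ is a set of leaves that includes, for some element, all the leaves containing that element.

\section{Proof of Theorem~\ref{t:her}} \label{s:her}

We first isolate what Jain's argument needs. The next lemma combines the uncrossing of \cite{J}
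with the fractional token argument of Nagarajan, Ravi, and Singh \cite{NRS}.
We include the proof because we need the exceptional node $z$ in Section~\ref{s:two}.

\begin{lemma} \label{l:token}
Let $x$ be a positive vector on an edge set $H \ne \empt$. Let $\TT$ be a family closed under complementation
such that $x(\de(S))$ is an integer for all $S \in \TT$, and the vectors $\chi(S)$, $S \in \TT$, span $\mathbb{R}^H$.
Suppose that:
\begin{quote}
{\bf (U)} For all crossing $A,B \in \TT$, the vector $\chi(B)$ is a linear combination of $\chi(A)$ and the vectors
of those corners of $A,B$ that belong to $\TT$.
\end{quote}
Then for every node $z$, some edge at $z$ has $x_e \ge 1$ or some edge not at $z$ has $x_e \ge 1/2$.
\end{lemma}
\begin{proof}
Let $\LL$ be a maximal subfamily of $\TT$ in which no two sets cross. We claim that its vectors span $\mathbb{R}^H$.
If not, choose $B \in \TT$ with $\chi(B)$ outside their span that crosses as few members of $\LL$ as possible.
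By maximality, $B$ crosses some $A \in \LL$. By (U), some corner $Z \in \TT$ of $A,B$ has $\chi(Z)$ outside the span.
After complementing $A$ or $B$, write $Z=A \cap B$.

The set $Z$ does not cross $A$. Suppose that $C \in \LL$ crosses $Z$. Both $C$ and its complement meet $A$,
and $C$ does not cross $A$, so after complementing $C$ we have $C \subs A$.
Then $C$ meets $A \cap B$ and $A \sem B$, while $V \sem C$ contains the other two corners. So $C$ crosses $B$.
Hence $Z$ crosses fewer members of $\LL$ than $B$ does, a contradiction.

Keep $|H|$ members of $\LL$ with independent vectors, each represented by the side that avoids $z$.
They form a laminar family, which we again call $\LL$. Suppose that the conclusion is false.
For each end $v \ne z$ of an edge $e$, give $x_e$ tokens to the smallest set in $\LL$ containing $v$.
Give $1-2x_e$ tokens to the smallest set in $\LL$ containing both ends. (Tokens are not given if the set does not exist.)
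Every edge gives away at most one token, and an edge leaving a maximal set of $\LL$ gives away less than one.

Let $S \in \LL$ have children $S_i$, and let $D=S \sem \bigcup_i S_i$.
Let $E_0$ be the edges inside $D$, $E_1$ those between $D$ and $V \sem S$,
$E_2$ those between $D$ and a child, and $E_3$ those between two children. The set $S$ receives
\[
|E_0|+x(E_1)+\sum_{e \in E_2}(1-x_e)+\sum_{e \in E_3}(1-2x_e)
= |E_0|+|E_2|+|E_3|+x(\de(S))-\sum_i x(\de(S_i))
\]
tokens. The right side is an integer. The left side is positive, since
$E_1 \cup E_2 \cup E_3 \ne \empt$ by linear independence. So every set receives at least one token.
This gives $|\LL|<|H|$, a contradiction.
\end{proof}

Let $g$ be an integer function, possibly with negative values. Let $x \ge 0$ satisfy $x(\de(S)) \ge g(S)$ for all $S$,
and take all vectors $\chi$ on the support of $x$. Put $\hat g(S)=\max\{0,g(S),g(V \sem S)\}$,
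so that $x(\de(S)) \ge \hat g(S)$. Call $S$ {\bf tight} if $x(\de(S))=\hat g(S) \ge 1$.

Let $A,B$ be crossing tight sets. Complementing them does not change their corners or their vectors,
so we may assume that
\[
a:=x(\de(A))=g(A) \ge 1 \ , \qquad b:=x(\de(B))=g(B) \ge 1 \ .
\]
Let $p,q,r,w$ be the values of $\hat g$ on $P,Q,R,W$. Call the pair {\bf regular} if at least one of the following holds:
\begin{equation} \label{e:reg}
p+w \ge a+b \ , \qquad q+r \ge a+b \ , \qquad p+q \ge a+2b \ , \qquad p+r \ge 2a+b \ .
\end{equation}

\begin{lemma} \label{l:reg}
If the pair is regular, then each of $\chi(A),\chi(B)$ is a linear combination of the other and
the vectors of tight corners.
\end{lemma}
\begin{proof}
Suppose that $p+q \ge a+2b$. By (\ref{e:id1}),
\[
a+2b \le p+q \le x(\de(P))+x(\de(Q)) = a+2\,x \cdot \chi(P,Q) \le a+2b \ .
\]
So equality holds throughout. Thus each of $P,Q$ is tight or has a zero vector, and $\chi(P,Q)=\chi(B)$.
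This gives $\chi(P)+\chi(Q)=\chi(A)+2\chi(B)$. In the same way, the other three inequalities give
$\chi(P)+\chi(W)=\chi(A)+\chi(B)$, $\chi(Q)+\chi(R)=\chi(A)+\chi(B)$, or $\chi(P)+\chi(R)=2\chi(A)+\chi(B)$,
where both corners involved are tight or have zero vectors.
\end{proof}

\begin{corollary} \label{c:round}
Let $f'$ be an integer function given by (O1). Suppose that for every $I \subs E$ and every feasible solution $x$ of
the cut LP of $g=f'-d_I$ on $E \sem I$, all crossing tight pairs are regular.
Then one can compute in polynomial time a cover of $f'$ whose cost is at most twice the value of its cut LP.
\end{corollary}
\begin{proof}
This is the algorithm of \cite{J}. Start with $I=\empt$. While $I$ is not a cover, compute a basic
optimal solution $x \ne 0$ of the residual LP. If all its coordinates were below $1/2$, the vectors of the tight sets
would span the space indexed by its support, and Lemmas \ref{l:token} and \ref{l:reg} would give a contradiction.
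So some $e$ has $x_e \ge 1/2$; add it to $I$. The rest of $x$ remains feasible, so the LP value drops by at least $c_e/2$.
\end{proof}

The hereditary condition speaks only about integral edge sets, whereas regularity concerns fractional ones.
The next lemma connects the two. From an irregular fractional pair it builds a multigraph that violates the condition.

\begin{lemma} \label{l:main}
Suppose that for every multigraph $K$ on $V$ and all $A,B \in \FF(f,K)$,
\begin{equation} \label{e:weak}
A \cap B \in \FF(f,K) \qquad \mbox{or} \qquad A \sem B,\ B \sem A \in \FF(f,K) \ .
\end{equation}
Then for every multigraph $I$, and every $x \ge 0$ satisfying the cut constraints of $g=f-1-d_I$,
all crossing tight pairs are regular.
\end{lemma}
\begin{proof}
Suppose that $A,B$ is not regular. By integrality,
\begin{equation} \label{e:irr}
p+w \le a+b-1, \quad q+r \le a+b-1, \quad p+q \le a+2b-1, \quad p+r \le 2a+b-1.
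\end{equation}
The feasibility of $x$ gives further bounds. Every edge leaving a corner, or leaving $P \cup W$, leaves $A$ or $B$.
Also, the right-hand identities in (\ref{e:id1}) and (\ref{e:id2}) apply to the complements of $A$ and $B$. Hence
\begin{equation} \label{e:feas}
q,\ r,\ \hat g(P \cup W) \le a+b \ , \qquad r+w \le a+2b \ , \qquad q+w \le 2a+b \ .
\end{equation}

We claim that there are integers $0 \le \alpha \le a$ and $0 \le \beta \le b$ with
\begin{equation} \label{e:ab}
\alpha+\beta \ge p+1, \quad (a-\alpha)+\beta \ge q, \quad \alpha+(b-\beta) \ge r, \quad (a-\alpha)+(b-\beta) \ge w.
\end{equation}
Let $\sigma=\max\{p+1,\ r-b,\ q-a\}$. Then
\begin{equation} \label{e:sigma}
\sigma \le \min\{a+b-w,\ 2a+b-r,\ a+2b-q\} \ .
\end{equation}
Indeed, for $p+1$ the three bounds are in (\ref{e:irr}).
For $r-b$ they follow from $r+w \le a+2b$, from $r \le a+b$, and from $q+r<a+b$, respectively.
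For $q-a$ they follow from $q+w \le 2a+b$, from $q+r<a+b$, and from $q \le a+b$, respectively.

Set $\alpha=\sigma-\beta$. The first and last inequalities in (\ref{e:ab}) then hold.
The remaining conditions say that $\beta$ lies in both intervals
\[
\big[\max\{0,\sigma-a\},\ \min\{b,\sigma\}\big] \qquad \mbox{and} \qquad
\Big[\frac{\sigma+q-a}{2},\ \frac{\sigma+b-r}{2}\Big] \ .
\]
The first interval has integer ends, and it is non-empty since $0 \le \sigma \le a+b$.
The second has half-integer ends and length $(a+b-q-r)/2 \ge 1/2$, so it contains an integer.
Each lower end is at most the upper end of the other interval, because
$r-b \le \sigma \le 2a+b-r$ and $q-a \le \sigma \le a+2b-q$. So the intervals meet.
Their intersection either contains an end of the first interval or equals the second interval.
In both cases it contains an integer, which proves the claim.

Choose one node in each corner, and build a multigraph $K$ as follows.
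Between the chosen nodes put $\alpha$ edges from $P$ to $R$, $a-\alpha$ edges from $Q$ to $W$,
$\beta$ edges from $P$ to $Q$, and $b-\beta$ edges from $R$ to $W$.
Inside each corner put $k$ copies of a spanning tree.

Consider deficiencies with respect to $I+K$. A set that splits a corner has deficiency at most $0$.
For a union of corners $S \ne \empt,V$ the deficiency is $g(S)+1-d_K(S)$.
We have $d_K(A)=a$, $d_K(B)=b$, and $d_K(P \cup W)=a+b$, and the degrees of the corners are the left sides of (\ref{e:ab}).
Hence $d_K(S) \ge \hat g(S)$, so all deficiencies are at most $1$.
The sets $A,B$ have deficiency exactly $1$, so they belong to $\FF(f,I+K)$.
But $d_K(P)>p$, so $P$ does not. Moreover $d_K(Q)+d_K(R)=a+b>q+r$, so one of $Q,R$ does not.
This contradicts (\ref{e:weak}).
\end{proof}

A hereditarily semi-uncrossable function satisfies (\ref{e:weak}).
Let $x^*$ be an optimal solution of the cut LP of $f$. The vector $(1-1/k)x^*$ is feasible for $f-1$.
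So Lemma~\ref{l:main} and Corollary~\ref{c:round} give a cover $J$ of $f-1$ of cost at most $(2-2/k)\tau$.

The sets that are still deficient have deficiency $1$ and form the semi-uncrossable family $\FF(f,J)$.
The restriction of $x^*$ to $E \sem J$ is a fractional cover of this family.
Given (O2), the algorithm of \cite[Theorem~1]{N} covers it at cost at most twice the value of a feasible dual solution,
hence at cost at most $2\tau$. The total is $(4-2/k)\tau$, and Theorem~\ref{t:her} is proved.

\section{Proof of Theorem~\ref{t:two}} \label{s:two}

Part (i) is now immediate. If $f$ is $0$-split then so is $g=f-d_I$, by Lemma~\ref{l:res}.
For a crossing tight pair, inequalities (\ref{e:1})--(\ref{e:4}) for $g$ imply the corresponding
inequalities in (\ref{e:reg}). So Corollary~\ref{c:round} applies.

For part (ii) we need a stronger form of Jain's theorem. It says that a fractional solution may use one
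unit of capacity at an outside node, and the rounded solution can still avoid that node.
Keeping a degree constraint in the laminar family is an idea from degree-bounded network design \cite{LNSS}.

\begin{lemma} \label{l:avoid}
Let $g$ be a proper function on a set $U$, and let $I,E'$ be disjoint edge sets on $U$.
Suppose that $x \in [0,1]^{E'}$ and $y \in \mathbb{R}_{\ge 0}^U$ satisfy
\begin{equation} \label{e:xy}
y(U) \le 1 \ , \qquad x(\de(S))+y(S) \ge g(S)-d_I(S) \quad \forall S \subs U \ .
\end{equation}
Then one can compute in polynomial time $J \subs E'$ with $c(J) \le 2c \cdot x$ such that $I \cup J$ covers $g$.
\end{lemma}
\begin{proof}
Add a node $z$, and regard $y_v$ as the value of a zero-cost edge $zv$.
Extend $g$ to $U \cup \{z\}$ by $g(S)=g(S \cap U)$. The extension is proper, and (\ref{e:xy}) consists of its residual cut
constraints and a degree bound at $z$. By \cite{GGW} we can compute a basic solution $(x,y)$ that minimizes $c \cdot x$.

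Suppose that $g(S)>d_I(S)$ for some $S \subs U$. The same holds for $U \sem S$,
and one of these two sets has $y$-value at most $1/2$. Hence $x \ne 0$.
We show that $x_e \ge 1/2$ for some $e \in E'$.

Assume not. Let $H$ be the set of edges, including those at $z$, with values strictly between $0$ and $1$.
If some edge at $z$ has value $1$, count it as part of $I$ for this argument.
Let $\TT$ consist of the tight sets of $g-d_I$, together with $\{z\}$ and $U$ if $y(U)=1$.
All these sets have integer cut values on $H$, and their vectors span $\mathbb{R}^H$ since $(x,y)$ is basic.
The sets $\{z\}$ and $U$ cross nothing. All other crossing pairs are regular, since $g$ is skew-supermodular.
So (U) holds, and Lemma~\ref{l:token} gives a contradiction.

Move an edge $e \in E'$ with $x_e \ge 1/2$ to $I$, and repeat until $I$ covers $g$ on $U$.
In each step the optimum of (\ref{e:xy}) drops by at least $c_e/2$.
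\end{proof}

We now describe the algorithm for $f=\max\{g,1_\AA\}$. It keeps a set $I$ of bought edges and a disjoint set $E'$ of
available edges; initially $I=\empt$ and $E'=E$. The residual LP has variables $x \in [0,1]^{E'}$ and constraints
\[
x(\de(S)) \ge g(S)-d_I(S) \quad \forall S \subs V \ , \qquad\qquad
x(\de(A)) \ge 1 \quad \forall A \in \AA \mbox{ with } d_I(A)=0 \ .
\]
It can be separated by \cite{GGW,GS}. So in polynomial time we can find a basic optimal solution $x$,
together with a basis of constraints that hold with equality and determine $x$.
While $I$ does not cover $f$, we do one of the following and solve the LP again.

\medskip \noindent
{\bf Step 1.} If $x_e \ge 1/2$ for some edge $e$, move $e$ from $E'$ to $I$.

\medskip \noindent
{\bf Step 2.} Otherwise, choose a constraint of the second type in the basis whose set $A$ contains
both ends of an edge in the support of $x$. Define $g_A$ on the subsets of $A$ by
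\[
g_A(\empt)=g_A(A)=0 \ , \qquad g_A(Y)=\max\{1,g(Y)\} \quad \mbox{for } \empt \ne Y \subsetneq A \ .
\]
Apply Lemma~\ref{l:avoid} to $g_A$ and the edges of $I$ and $E'$ inside $A$.
Add the resulting set $J$ to $I$, and remove all edges inside $A$ from $E'$.

\medskip

We show that Step 2 is valid, and then that one of the two steps always applies.

\begin{lemma} \label{l:step}
In Step 2, Lemma~\ref{l:avoid} applies and gives $c(J) \le 2\sum_{e \subs A} c_e x_e$.
The restriction of $x$ to the remaining available edges is feasible for the new residual LP.
\end{lemma}
\begin{proof}
We have $x(\de(A))=1$ and $d_I(A)=0$, so $g(A) \le 1$. For $Y \subs A$, the complement of $A \sem Y$ is
$Y \cup (V \sem A)$, so $g(A \sem Y) \le \max\{g(Y),1\}$. Hence $g_A$ is symmetric on $A$.
It inherits the inequality for disjoint unions from $g$, so it is proper.

For $v \in A$ let $y_v$ be the $x$-value of the edges from $v$ to $V \sem A$. Then $y(A)=1$.
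Every non-empty $Y \subs A$ belongs to $\AA$, so $x(\de(Y))+d_I(Y) \ge \max\{1,g(Y)\}$.
Thus $y$ and the restriction of $x$ to the edges inside $A$ satisfy (\ref{e:xy}). This proves the first statement.

The step does not affect the constraint of a set that contains $A$ or is disjoint from $A$.
Let $S$ be any other set, and let $Y=S \cap A$. The set $I \cup J$ has at least $g_A(Y) \ge 1$ edges between
$Y$ and $A \sem Y$. So $S$ has no constraint of the second type, and we are done if $g(S) \le g_A(Y)$.

Otherwise $g(S)>g(Y)$. Since $g$ is proper, $g(S \sem A) \ge g(S)$, and therefore
\[
x(\de(S \sem A))+d_I(S \sem A) \ge g(S) \ .
\]
The edges with an end in $A$ contribute at most $x(\de(A))+d_I(A)=1$ to the left side.
All other edges counted there leave $S$ and are not affected by the step. So they contribute at least $g(S)-1$ to
the cut of $S$. An edge of $I \cup J$ between $Y$ and $A \sem Y$ supplies the last unit.
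\end{proof}

\begin{lemma} \label{l:exists}
If $I$ does not cover $f$ then Step 1 or Step 2 applies.
\end{lemma}
\begin{proof}
Suppose that neither applies. Let $\TT_g$ be the family of tight sets of $g-d_I$.
Let $\TT_\AA$ be the family of sets of the basis constraints of the second type.
Let $\TT$ consist of $\TT_g$, $\TT_\AA$, and their complements. Its vectors span the space indexed by the support of $x$.
We verify (U), which contradicts Lemma~\ref{l:token}.

Let $A \in \TT_\AA$. No support edge lies inside $A$, and no edge of $I$ leaves $A$.
Every connected component of $(V,I)$ contained in $A$ belongs to $\AA$, so it contributes at least $1$ to $x(\de(A))=1$.
Hence $A$ is a single component of $(V,I)$. In particular, no two members of $\TT_\AA$ cross.
Crossing pairs in $\TT_g$ are regular, and Lemma~\ref{l:reg} handles them.

It remains to consider $A \in \TT_\AA$ that crosses $B \in \TT_g$. Let $b=x(\de(B))=g(B)-d_I(B) \ge 1$.
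Let $\lambda$ be the number of edges of $I$ between $P$ and $Q$. Since $A$ is a component of $(V,I)$, we have $\lambda \ge 1$ and
\[
d_I(P)=d_I(Q)=\lambda \le d_I(B) \ , \qquad d_I(R)=d_I(W)=d_I(B)-\lambda \ .
\]
Since $g$ is proper, one of $P,R$ and one of $Q,W$ has $g$-value at least $g(B)$.
If these are $P$ and $Q$, then $x(\de(P)),x(\de(Q)) \ge b$. This is impossible,
since $x(\de(P))+x(\de(Q))=x(\de(A))=1$. So some $Z \in \{R,W\}$ has $g(Z) \ge g(B)$. Then
\[
b+1 \le b+\lambda \le g(Z)-d_I(Z) \le x(\de(Z)) \le x(\de(A))+x(\de(B))=b+1 \ .
\]
Hence $Z \in \TT_g$ and $\chi(Z)=\chi(A)+\chi(B)$. This gives (U) for both orders of the pair.
\end{proof}

Each step removes at least one edge from $E'$, so there are at most $|E|$ steps.
In each step the cost of the bought edges is at most twice the decrease in the LP value.
Thus the final cost is at most $2\tau$, and Theorem~\ref{t:two} is proved.

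\section{Proof of Theorem~\ref{t:hard}} \label{s:hard}

We show that one semi-skew-supermodular function can encode many unrelated path requirements.
Let $G_0=(U,E_0)$ be a graph with edge costs, let $s,s' \in U$, and let $D_1,\ldots,D_\ell$ be arc sets on $U$.
Call $J \subs E_0$ {\bf valid} if for every $j$ the mixed graph $D_j \cup J$ has a path from $s$ to $s'$.
Define
\[
\varphi_j(X)=(\mbox{number of arcs of } D_j \mbox{ leaving } X)+[s \notin X]+[s' \in X] \qquad (X \subs U),
\]
where brackets denote indicators. Each $\varphi_j$ is submodular and takes values in $[0,M]$, for $M=\max_j |D_j|+2$.
A set $J$ is valid exactly when $d_J(X) \ge 1$ for all $j$ and $X$ with $\varphi_j(X)=0$.

Let $u=|U|$ and put
\[
b=Mu+1 \ , \qquad a=bu+2Mu+2 \ , \qquad m=a+bu+Mu \ .
\]
Then $a \ge b$ and $2a=m+Mu+2$. Form $G$ from $G_0$ by adding a node $z$, a set of nodes $N=\{v_1,\ldots,v_\ell\}$,
and $m$ parallel zero-cost edges from $z$ to each $v_j$.
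For $T \subs N$ and $X \subs U$ write $[T,X]=T \cup X$ and $\langle T,X \rangle=V \sem (T \cup X)$.
Every subset of $V$ has exactly one of these two forms. Set $f=0$ when $T=\empt$, and otherwise let
\[
f[T,X]=m-M|X| \ , \qquad
f\langle T,X \rangle=
\begin{cases}
m+1-\varphi_j(X) & \mbox{if } T=\{v_j\}, \\
a|T|+b|X|        & \mbox{if } |T| \ge 2.
\end{cases}
\]
Note that $a+bu=m-Mu \le f[T,X] \le m$ for $T \ne \empt$.

The zero-cost edges give both $[T,X]$ and $\langle T,X \rangle$ degree $m|T|$. This meets all requirements
except those of the sets $\langle \{v_j\},X \rangle$ with $\varphi_j(X)=0$, which lack one unit each.
So covers of $f$ correspond to valid sets of the same cost, and likewise for fractional solutions.
The value $k$ is polynomial in $n$. Oracle (O1) reduces to submodular minimization:
fix whether the set contains $z$, and fix either $T=\{v_j\}$ or two members of $T$.

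\begin{lemma}
The function $f$ is semi-skew-supermodular.
\end{lemma}
\begin{proof}
Let $f(A),f(B)>0$, so the sets $T,T'$ below are non-empty.

\medskip \noindent
{\bf Case 1:} $A=[T,X]$ and $B=[T',X']$.
If $T \cap T' \ne \empt$ then (\ref{e:1}) holds with equality.
Otherwise $f(A \sem B) \ge f(A)$ and $f(B \sem A) \ge f(B)$.

\medskip \noindent
{\bf Case 2:} $A=[T,X]$ and $B=\langle T',X' \rangle$. Here
\[
A \cap B=[T \sem T',X \sem X'] \ , \quad A \sem B=[T \cap T',X \cap X'] \ , \quad
B \sem A=\langle T \cup T',X \cup X' \rangle \ .
\]
If $T \not\subs T'$, then $f(A \cap B) \ge f(A)$ and $|T \cup T'| \ge 2$.
Since $2a \ge m+1$, also $f(B \sem A) \ge f(B)$.

If $T \subs T'$, then $f(A \sem B)=f(A)+M|X \sem X'|$. Moreover, $f(B \sem A) \ge f(B)-M$,
and $B \sem A=B$ if $X \subs X'$. So (\ref{e:2}) holds.

\medskip \noindent
{\bf Case 3:} $A=\langle T,X \rangle$ and $B=\langle T',X' \rangle$. Here
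\[
A \cap B=\langle T \cup T',X \cup X' \rangle \ , \quad A \cup B=\langle T \cap T',X \cap X' \rangle \ , \quad
A \sem B=[T' \sem T,X' \sem X] \ .
\]
If $T=T'=\{v_j\}$ then (\ref{e:1}) holds by the submodularity of $\varphi_j$.
It also holds if $|T \cap T'| \ge 2$, or if one of $A,B$ contains the other.
In the remaining cases assume $|T| \le |T'|$. Then $T' \sem T \ne \empt$, so $f(A \sem B) \ge m-Mu$.
We show that $f(A \cap B)+m-Mu \ge f(A)+f(B)$.
\begin{itemize}
\item If $|T|=|T'|=1$, then $f(A \cap B)+m-Mu \ge 2a+m-Mu=2m+2$.
\item If $|T|=1<|T'|$, then $B \not\subs A$ gives $f(A \cap B) \ge f(B)+b$. Also, $b+m-Mu=m+1 \ge f(A)$.
\item If $|T|,|T'| \ge 2$, then $|T \cap T'| \le 1$ gives $f(A \cap B) \ge f(A)+f(B)-(a+bu)$. Also, $a+bu=m-Mu$.
\end{itemize}
This covers all cases.
\end{proof}

In the {\sc Min-Rep} problem we are given a bipartite graph and a list of pairs $(\Gamma_j,\Gamma'_j)$ of node
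groups, where $\Gamma_j$ lies on the left and $\Gamma'_j$ on the right.
We seek a smallest node set that contains, for each $j$, both ends of some edge between $\Gamma_j$ and $\Gamma'_j$.
Kortsarz \cite{K} proved that this problem has no ratio $2^{\log^{1-\epsilon} n}$ for any $\epsilon>0$,
unless $\mathrm{NP} \subs \mathrm{DTIME}(n^{\mathrm{polylog}(n)})$.

Let $U$ consist of $s,s'$ and two copies $v^-,v^+$ of each node $v$. Let $E_0$ consist of the unit-cost edges $v^-v^+$.
For each edge $vv'$ with $v \in \Gamma_j$ and $v' \in \Gamma'_j$, put the arcs
\[
s \to v^- \ , \qquad v^+ \to v'^- \ , \qquad v'^+ \to s'
\]
into $D_j$. The valid sets are exactly the {\sc Min-Rep} solutions, and the construction has polynomial size.
This proves the hardness statement.

For the integrality gap, let both sides be copies of $\mathbb{Z}_L$. For each $j \in \mathbb{Z}_L$, build $D_j$ as above from
the perfect matching that joins each left node $i$ to the right node $i+j$.
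The mixed graph $D_j \cup E_0$ has $L$ internally disjoint paths from $s$ to $s'$.
Hence giving value $1/L$ to every edge of $E_0$, and value $1$ to the zero-cost edges, is feasible and costs $2$.
If a valid set chooses the nodes $Y$ on the left and $Y'$ on the right, then $Y'-Y=\mathbb{Z}_L$.
So $|Y||Y'| \ge L$, and its cost is at least $2\sqrt L$.
Since $n=5L+3$, the gap is $\Omega(\sqrt n)$. Theorem~\ref{t:hard} is proved.

\section{Concluding remarks} \label{s:concl}

The coefficient $2$ in (\ref{e:3}) and (\ref{e:4}) makes these inequalities stable under the addition of edges.
With it, iterative rounding extends beyond skew-supermodular functions.
Without it, Theorem~\ref{t:hard} rules out any constant ratio, although the two definitions describe the same
set families when $t=1$.

Lemma~\ref{l:main} uses only (\ref{e:weak}), which is much weaker than semi-uncrossability.
So if (\ref{e:weak}) holds, and the one remaining family can be covered within $\alpha$ times its cut LP value,
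then $f$ can be covered within $\alpha+2$. For all these functions, any difficulty beyond Jain's theorem
lies in the last unit of requirement.

We fall short of a single theorem with ratio $2$ that contains both \cite{J} and \cite{N}.
It remains open whether $4-2/k$ in Theorem~\ref{t:her} can be replaced by $2$.
The proof of Theorem~\ref{t:two}(ii) does not extend directly, since it needs every non-empty subset of $A$
to have a positive requirement. A natural next case is {\sc Steiner Network} in which every component must contain
either no terminal or at least $\ell$ terminals; its function is $1$-split by Lemma~\ref{l:app}(b).
Our results do not address whether a ratio below $2$ is possible for all uncrossable families.

\end{document}
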